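# Impossible inference by rounding and least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertanha and Moreira proved that if mixtures of null distributions approximate every alternative in distribution, then no almost surely continuous test has power above its size. Their proof quotes a clause of the portmanteau theorem that is equivalent to the result. We prove the theorem from the definitions by rounding the test down on a grid. We also prove their total variation criterion by least squares, without the Kraft–Le Cam theorem, Hahn–Banach or minimax. Finally, we derive their theorem on confidence sets. Its last clause is false as stated, and we determine exactly when it holds.

## 1. The theorem and its known proofs

Numbered references to Bertanha and Moreira [BM] are to the arXiv version dated September 24, 2019.

The sample space $\mathcal Z$ is a subset of $\mathbb R^d$, with its relative topology and Borel sets. A *test* is a Borel function $\phi:\mathcal Z\to[0,1]$, and we write $P\phi=\int\phi\,dP$. The null $\mathcal P_0$ and the alternative $\mathcal P_1$ are arbitrary nonempty families of laws on $\mathcal Z$.

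The *size* of $\phi$ is $s(\phi)=\sup_{P\in\mathcal P_0}P\phi$. Write $\operatorname{co}\mathcal P_0$ for the set of finite mixtures of null laws. By linearity,

$$P\phi\le s(\phi)\qquad\text{for all }P\in\operatorname{co}\mathcal P_0. \tag{1}$$

We write $P_k\to Q$ if any one of the following holds.

- **(D)** $P_k(B)\to Q(B)$ for every Borel set $B$ with $Q(\partial B)=0$.
- **(LP)** $d_{LP}(P_k,Q)\to0$. Here $d_{LP}(P,Q)$ is the infimum of the $\varepsilon>0$ such that $P(A)\le Q(A^\varepsilon)+\varepsilon$ for all Borel $A$, and $A^\varepsilon$ is the open $\varepsilon$-neighbourhood of $A$.
- **(F)** The distribution functions of $P_k$ converge to that of $Q$ at its continuity points.

[BM] take (D) as their definition, restate their hypothesis as (LP), and verify (F) in their application to bunching. The three conditions are known to be equivalent, but we do not assume this.

The main theorem is the following.

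> **Theorem A** ([BM, Theorem 2]). Suppose that for every $Q\in\mathcal P_1$ there are $P_k\in\operatorname{co}\mathcal P_0$ with $P_k\to Q$. If the test $\phi$ is $Q$-almost surely continuous for every $Q\in\mathcal P_1$, then
> $$\sup_{Q\in\mathcal P_1}Q\phi\le s(\phi).$$

### Previous work

The analogue for total variation goes back to Bahadur and Savage [BS], Kraft and Le Cam [K], and Romano [R]. The results on confidence sets are due to Gleser and Hwang [GH] and Dufour [D].

The proof in [BM] combines (1) with the following quoted fact: $P_k\phi\to Q\phi$ whenever $P_k\to Q$ and $\phi$ is bounded and $Q$-a.s. continuous. This fact contains the whole theorem. Indeed, one recovers it by applying Theorem A to $\phi$ and $1-\phi$, with an arbitrary subsequence of $(P_k)$ as the null. The recent argument of Boeken et al. [BSGM], for open rejection regions, also quotes the portmanteau theorem.

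A comparison of proofs must therefore include the proof of the quoted fact. I know three.

1. **Coupling.** Construct a Skorokhod representation and use bounded convergence. This is the route of [B1, Theorems 25.6 and 25.8], the source cited in [BM].
2. **Envelopes.** First prove convergence for bounded continuous functions. Then approximate the semicontinuous envelopes of $\phi$ by such functions.
3. **Level sets.** This is the simplest of the three. Write $P\phi=\int_0^1P(\phi>t)\,dt$. Prove that $\partial\{\phi>t\}$ lies in the union of $\{\phi=t\}$ and the discontinuity set of $\phi$. Discard countably many $t$, apply (D), and use dominated convergence. See [B2, Theorem 2.1] and, for a.s. continuous functions, [AJ, Appendix E].

### What is new

**The proof of Theorem A** (Section 2) uses two facts: a law has at most countably many atoms, and monotone convergence. It drops the integral representation and the boundary lemma of the level-set proof. It also needs convergence only on cubes, chosen independently of the test.

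Starting from (D), the saving is modest, because the level-set proof is already short. Starting from (F), the whole passage from distribution functions to general continuity sets is saved as well.

The device itself is classical. It is the lower Darboux sum, as in Lebesgue's criterion for Riemann integrability. Grids also appear, together with uniform continuity, in proofs of the Helly–Bray theorem [V, Lemma 2.2]. My claim is that this device alone proves Theorem A.

**The proof of the total variation criterion** [BM, Corollary 1] (Section 3) removes more machinery. [BM] deduce the criterion from the Kraft–Le Cam theorem, which they quote as their Theorem 1. That theorem rests on Hahn–Banach separation [K], and its recent extension rests on weak-\* compactness and a minimax theorem [LRR2]. We neither use nor reprove it. We obtain the required test as a shortest vector in $L^2(Q)$.

**The theorem on confidence sets** [BM, Theorem 3] follows from Theorem A in a few lines (Section 4). The counterexample to its last clause and the correction appear to be new.

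## 2. Proof of Theorem A

Fix $Q\in\mathcal P_1$ and $P_k\in\operatorname{co}\mathcal P_0$ with $P_k\to Q$.

**Choose a grid.** The set $T$ of atoms of the coordinates under $Q$ is countable. Pick $a\notin T+\mathbb Q$ and move the origin to $(a,\dots,a)$. Now $Q$-almost surely no coordinate is rational.

Cut $(-j,j]^d$ into half-open dyadic cubes of side $2^{-j}$, and call their nonempty intersections with $\mathcal Z$ the *$j$-cells*. Every cell $R$ has $Q$-null boundary, so (D) gives

$$Q(R)\le\liminf_k P_k(R). \tag{2}$$

**Round the test down.** Put

$$\phi_j=\sum_{j\text{-cells }R}\Big(\inf_R\phi\Big)\mathbf 1_R\ \le\ \phi .$$

The sum is finite and its coefficients are nonnegative. By (2) and (1),

$$Q\phi_j\le\liminf_kP_k\phi_j\le\liminf_k P_k\phi\le s(\phi). \tag{3}$$

The cells are nested and their diameters tend to zero. Hence $\phi_j\uparrow\phi$ at every continuity point of $\phi$. Monotone convergence gives $Q\phi\le s(\phi)$. ∎

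### The other two forms of the hypothesis

Convergence was used only to obtain (2), which follows directly from either of the other conditions.

- Under (LP), put $A=\mathcal Z\setminus R$. Then $\limsup_kP_k(A)\le Q(A^\varepsilon)+\varepsilon$ for every $\varepsilon>0$. As $\varepsilon\downarrow0$, the right side tends to $Q(\overline A)=Q(A)$. Take complements.
- Under (F), the mass of a cube is an alternating sum of values of the distribution function at its vertices. The vertices have rational coordinates, so they are continuity points for $Q$.

Thus Theorem A holds at full strength, including randomized tests and mixtures. The dominating measure assumed throughout [BM] is not needed.

### A by-product

Condition (2) for all cells implies both (D) and (LP). This is not needed for Theorem A, but it lets us pass between the two below.

For (D), let $Q(\partial B)=0$. Apply the first two inequalities of (3) to $\mathbf 1_B$ and $1-\mathbf 1_B$, and let $j\to\infty$.

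For (LP), fix $\varepsilon>0$. Choose $j$ so that the $j$-cells have diameter less than $\varepsilon$ and total $Q$-mass greater than $1-\varepsilon/2$. For all large $k$, (2) gives $P_k(W)\ge Q(W)-\varepsilon/2$ simultaneously for every union $W$ of $j$-cells. Given a Borel set $A$, let $W$ be the union of the $j$-cells that miss $A$. The other $j$-cells lie in $A^\varepsilon$, so

$$P_k(A)\le1-P_k(W)\le 1-Q(W)+\varepsilon/2\le Q(A^\varepsilon)+\varepsilon .$$

## 3. The total variation criterion

Let $d_{TV}(P,Q)=\sup_B|P(B)-Q(B)|$. Applying the next theorem to each $Q\in\mathcal P_1$ gives [BM, Corollary 1].

> **Theorem B.** Suppose that $Q$ and the members of $\mathcal P_0$ have densities with respect to one $\sigma$-finite measure $\nu$. Put
> $$\delta=\inf_{P\in\operatorname{co}\mathcal P_0}d_{TV}(P,Q).$$
> Then $Q\phi\le s(\phi)$ for every test $\phi$ if and only if $\delta=0$.

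Obtaining a test from a nearest point is an old idea. Le Cam and Birgé used it with the Hellinger distance, and [LRR1] develops a version for relative entropy. The version below needs only Riesz's parallelogram argument, which we include.

*Proof.* Let $q$ be the density of $Q$. For $P\in\operatorname{co}\mathcal P_0$ with density $p$, put $L_P=p/q$ on $\{q>0\}$. Every test satisfies

$$Q\phi-P\phi\le\int(q-p)_+\,d\nu=d_{TV}(P,Q)=Q(1-L_P)_+ .$$

With (1), this gives $Q\phi\le s(\phi)+\delta$, which proves one direction.

For the other direction, we construct a test with $Q\phi\ge s(\phi)+\delta^2$. Let $\|\cdot\|$ be the norm of $L^2(Q)$, and put

$$S=\{f\in L^2(Q):\ f\ge1-L_P\ \ Q\text{-a.s. for some }P\in\operatorname{co}\mathcal P_0\}.$$

This set is convex and contains $1$. Each $f\in S$ has $\|f\|\ge Qf_+\ge\delta$. So $r=\inf_{f\in S}\|f\|$ is at least $\delta$.

Choose $f_n\in S$ with $\|f_n\|\to r$. We may assume $0\le f_n\le1$: clipping to $[0,1]$ does not increase the norm, and it preserves $S$ because $1-L_P\le1$. Since midpoints lie in $S$,

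$$\|f_n-f_l\|^2\le2\|f_n\|^2+2\|f_l\|^2-4r^2\longrightarrow0 .$$

So $f_n$ converges in $L^2(Q)$ to some $\phi$ with $\|\phi\|=r$. Choose a Borel version of $\phi$ that takes values in $[0,1]$ and vanishes on $\{q=0\}$. This is our test.

For $f\in S$ and $0<t\le1$, convexity gives

$$\|\phi+t(f-\phi)\|=\lim_n\|(1-t)f_n+tf\|\ge r.$$

Square, subtract $r^2$, divide by $t$, and let $t\downarrow0$. This yields $Q(\phi f)\ge r^2$.

Now take any $P\in\mathcal P_0$, put $f=1-\min(L_P,N)\in S$, and let $N\to\infty$. Because $\phi$ vanishes on $\{q=0\}$, we have $Q(\phi L_P)=P\phi$. Therefore

$$Q\phi-P\phi\ge r^2\ge\delta^2\qquad\text{for every }P\in\mathcal P_0. \qquad ∎$$

The Kraft–Le Cam theorem gives the sharper gap $\delta$. The criterion needs only a positive gap.

## 4. Confidence sets

Let $\mu:\mathcal P\to\mathbb R$ be a parameter on a family of laws, and put $\mathcal P(m)=\{P\in\mathcal P:\mu(P)=m\}$. For a confidence set $C(z)\subset\mathbb R$, define

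$$A_m=\{z:m\in C(z)\},\qquad U=\{z:C(z)\text{ is unbounded}\}.$$

As in [BM], these sets are assumed Borel wherever their probabilities appear. Suppose that $C$ has level $1-\alpha$, so that $P(A_m)\ge1-\alpha$ for all $P\in\mathcal P(m)$.

> **Theorem C.** Let $P^*$ be a law, not necessarily in $\mathcal P$. Suppose that for every $m\in\mu(\mathcal P)$, some sequence in $\operatorname{co}\mathcal P(m)$ converges to $P^*$, and $P^*(\partial A_m)=0$.
>
> 1. $P^*(A_m)\ge1-\alpha$ for every $m\in\mu(\mathcal P)$.
> 2. If $\mu(\mathcal P)$ is unbounded, then $P^*(U)\ge1-\alpha$.
> 3. If in addition $P^*(\partial U)=0$, then $\sup_{P\in\mathcal N}P(U)\ge1-\alpha$ for every family $\mathcal N$ whose convex hull contains a sequence converging to $P^*$.

*Proof.* The discontinuity set of an indicator is the boundary of its set.

For part 1, apply Theorem A to the test $1-\mathbf 1_{A_m}$, with null $\mathcal P(m)$ and alternative $\{P^*\}$.

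For part 2, choose $m_i\in\mu(\mathcal P)$ with $|m_i|\to\infty$. The sets $\bigcup_{i\ge n}A_{m_i}$ decrease in $n$, and each has $P^*$-mass at least $1-\alpha$. Their intersection lies in $U$.

For part 3, apply Theorem A to $\mathbf 1_U$, with null $\mathcal N$ and alternative $\{P^*\}$, and use part 2. ∎

Parts 1 and 2 are conclusions (2.6) and (2.7) of [BM, Theorem 3]. With $B_\varepsilon=\{P:d_{LP}(P,P^*)<\varepsilon\}$, their last conclusion (2.8) reads

$$\sup_{P\in\mathcal P\cap B_\varepsilon}P(U)\ge1-\alpha\qquad\text{for every }\varepsilon>0. \tag{4}$$

Part 3 always gives this bound for the supremum over $\mathcal P$, and for the supremum over $(\operatorname{co}\mathcal P)\cap B_\varepsilon$. For (4) itself, the exact statement is as follows.

> **Corollary.** Under the hypotheses of part 3, and for $\alpha<1$, statement (4) holds if and only if $P^*$ lies in the $d_{LP}$-closure of $\mathcal P$.

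*Proof.* If $P^*$ lies in the closure, take $\mathcal N=\mathcal P\cap B_\varepsilon$ in part 3. Conversely, (4) forces every $\mathcal P\cap B_\varepsilon$ to be nonempty. ∎

The closure condition does not follow from the hypotheses. In fact, the inequality in (4) can fail even when $\mathcal P\cap B_\varepsilon$ is nonempty.

**Counterexample.** Take $\mathcal Z=\mathbb R$, and write laws supported on $\{0,1,2\}$ as probability vectors. Let

$$P^*=(0.4,\,0.4,\,0.2),\qquad G=(0.5,\,0.5,\,0),\qquad H=(0,\,0,\,1).$$

Put $\mathcal P(0)=\{G,H\}$. For $m=1,2,\dots$, put $t_m=0.3+0.1/m$ and

$$\mathcal P(m)=\{(0.4+t_m,\ 0.4-t_m,\ 0.2),\ \ (0.4-t_m,\ 0.4+t_m,\ 0.2)\}.$$

These laws are distinct, so $\mu$ is well defined on their union $\mathcal P$, and its range is unbounded. We have $P^*=0.8G+0.2H$, and $P^*$ is the midpoint of every other pair. Thus $P^*\in\operatorname{co}\mathcal P(m)$ for all $m$.

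Let $C(z)=\{0\}$ for $z<3/2$, and $C(z)=\{0,1,2,\dots\}$ otherwise. Its level is $0.2$. The boundaries of $A_m$ and $U$ lie in the $P^*$-null set $\{3/2\}$. So every hypothesis of [BM, Theorem 3] holds.

The support points are at least $1$ apart, so $d_{LP}=d_{TV}$ for these laws. The distance to $P^*$ is $0.2$ for $G$, is $0.8$ for $H$, and exceeds $0.3$ for all the others. Hence $\mathcal P\cap B_{1/4}=\{G\}$. But $G(U)=0<0.2$, so (4) fails.

The proof in [BM] equates the suprema over $(\operatorname{co}\mathcal P)\cap B_\varepsilon$ and $\mathcal P\cap B_\varepsilon$. This step fails because the components of a mixture near $P^*$ need not be near $P^*$. The neighbourhood statements in their Remark 4 and Corollary 2 are repaired by the same closure condition. Dufour's setting, which has no mixtures, is unaffected, as is every application with $P^*\in\mathcal P$.
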